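\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title{Split injectivity for linear groups via Laurent extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}^{\langle-\infty\rangle}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\EG}{\underline{E}G}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\hocolim}{hocolim}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

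\begin{document}

\begin{abstract}
Kasprowski proved that the $K$- and $L$-theoretic assembly maps for the family of finite subgroups are split injective for finitely generated linear groups over commutative rings, provided that $\EG$ has a finite-dimensional model. We give a short proof based on the twisted Bass--Heller--Swan theorem and its counterpart in $L$-theory. It uses neither a controlled model of the assembly map nor the Farrell--Jones conjecture for solvable groups. It also shows that the hypothesis on negative $K$-groups in the $L$-theoretic statement can be dropped.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a group and let $\mcA$ be a small additive category with a right $G$-action. Bartels and Reich \cite{BR} attach to each $G$-set $Z$ an additive category $\mcA*_GZ$, in such a way that $\mcA*_GG/F\simeq\mcA[F]$ for subgroups $F\leq G$. Non-connective $K$-theory and the construction of Davis and L\"uck \cite{DL} turn these categories into a $G$-homology theory $H^G_*(-;\bbK_\mcA)$. If $\mcA$ carries an involution, the same can be done with $L$-theory. The assembly maps are obtained by collapsing $\EG$, the classifying space for proper actions, to a point.

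\begin{thm}\label{thm:main}
Let $G$ be a subgroup of $GL_n(R)$, where $R$ is a commutative unital ring, and suppose that $\EG$ has a finite-dimensional model. Then
\[H_*^G(\EG;\bbK_\mcA)\to K_*(\mcA[G])\]
is split injective for all additive $G$-categories $\mcA$, and
\[H_*^G(\EG;\bbL_\mcA)\to L^{\langle-\infty\rangle}_*(\mcA[G])\]
is split injective for all additive $G$-categories $\mcA$ with involution.
\end{thm}

For finitely generated $G$ this is due to Kasprowski \cite[Theorem 1.1]{KasLin}, who assumes for the second map that $K_{-i}(\mcA[A])$ vanishes for large $i$ whenever $A\leq G$ is virtually nilpotent. A way to remove finite generation from such statements appears in \cite[Section 7]{KasLie}.

Kasprowski shows that for reduced $R$ the quotients of $G$ by its finite subgroups have finite decomposition complexity in the sense of Guentner, Tessera and Yu \cite{GTY12,GTY13}. He then applies an equivariant form of the vanishing theorem of Ramras, Tessera and Yu \cite{RTY}, together with a descent principle \cite{KasFDC} in the style of Carlsson and Pedersen \cite{CP}. This descent requires commuting $K$- and $L$-theory with infinite products. The nilradical is treated with the Farrell--Jones conjecture for virtually solvable groups, proved by Wegner \cite{Weg}. In $K$-theory, Bunke, Engel, Kasprowski and Winges \cite[Section 2]{BEKW} later replaced this last step by a relative descent principle, keeping the decomposition complexity results of \cite{KasLin}.

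We use none of these results. Let $\mcA^Y$ denote the product of copies of $\mcA$ indexed by a $G$-set $Y$, with the action $(g^*A)_y=g^*(A_{gy})$. A formal argument in Section~\ref{sec:descent} deduces Theorem~\ref{thm:main} from the following.

\begin{thm}\label{thm:iso}
Let $G\leq GL_n(R)$ with $R$ commutative and unital, and let $Y$ be a $G$-set with finite stabilizers. Then both assembly maps with coefficients in $\mcA^Y$ are isomorphisms.
\end{thm}

The idea is that a Lipschitz function $Y\to\bbZ$ exhibits $\mcA^Y[G]$ as a twisted Laurent extension whose Nil-terms vanish. This allows us to cut $Y$ into slices on which the function has bounded variation (Section~\ref{sec:fibering}). For linear groups, finitely many such cuts suffice (Sections~\ref{sec:fields} and~\ref{sec:rings}). For a discrete norm we cut along the logarithms of the largest minors of each size. After a change of basis these are invariant under any given finite subgroup, so unbounded torsion needs no separate treatment.

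Apart from textbook material, we quote three classical results: the twisted Bass--Heller--Swan theorem, the Wang sequence in $L$-theory, and the finiteness of the asymptotic dimension of $O(n)\backslash GL_n(\bbR)$. The first two are stated in the appendix.

Several ideas are borrowed. Enlarging the coefficients by functions on an auxiliary space is Higson's method in operator $K$-theory \cite{Hig}; see \cite{STY} for its relation to coarse assembly. Our descent combines it with the ghost lemma, for which see \cite{Chr}. The induction follows the pattern of fibering and unions in \cite{GTY13} and in the regular decomposition complexity of Kasprowski, Nicas and Rosenthal \cite{KNR}. Treating discrete norms first and archimedean norms afterwards goes back to \cite{AS,GHW,GTY12}.

\section{Descent}\label{sec:descent}
We write $E$ for either $\bbK$ or $\bbL$. In the second case all additive categories carry involutions and all functors respect them, as in \cite[Section 5]{BR}. Up to weak equivalence, $E$ preserves equivalences, finite products and directed unions; compare \cite[Section 5]{BL}.

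Consider a functor $M$ from $G$-sets to spectra that takes disjoint unions to wedges, up to weak equivalence. We write $M(X)$ for the associated homology spectrum of a $G$-CW complex $X$. If $X$ is the realization of a simplicial $G$-set $X_\bullet$, then $M(X)\simeq\hocolim M(X_\bullet)$. Call $M$ \emph{good} if $M(\EG)\to M(pt)$ is a weak equivalence. Goodness is preserved by objectwise weak equivalences, homotopy fibers and homotopy colimits.

\begin{prop}\label{prop:descent}
Let $G$ be a group with a finite-dimensional model for $\EG$, and let $Y=\coprod_FG/F$, where $F$ runs through the finite subgroups. If $E(\mcA^Y*_G-)$ is good for every $\mcA$, then the assembly map of $E(\mcA*_G-)$ is split injective for every $\mcA$.
\end{prop}
\begin{proof}
Using the diagonal functor $\mcA\to\mcA^Y$, define recursively, for all $\mcA$ at once,
\[M_0^\mcA=E(\mcA*_G-),\qquad M_{k+1}^\mcA=\hofib\big(M_k^\mcA\to M_k^{\mcA^Y}\big).\]
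By induction on $k$, the functor $M_k^{\mcA^Y}$ is good for every $\mcA$. Now fix $\mcA$ and write $M_k=M_k^\mcA$. If $O_k$ is the homotopy fiber of $M_k(\EG)\to M_k(pt)$, it follows that every map $O_{k+1}\to O_k$ is a weak equivalence.

Let $F\leq G$ be finite. Since $\mcB*_GG/F\simeq\mcB[F]$ naturally in $\mcB$, the spectrum $M_k^\mcB(G/F)$ is, up to natural weak equivalence, a functor of the underlying $F$-category of $\mcB$. Evaluation at a point of $Y$ fixed by $F$ is an $F$-equivariant left inverse of $\mcA\to\mcA^Y$. Hence $M_{k+1}(G/F)\to M_k(G/F)$ is null, that is, zero in the stable homotopy category.

We claim that $M_k(X)\to M_0(X)$ is null whenever $X$ has finite stabilizers and $\dim X<k$. For $k=0$ the space $X$ is empty. For the induction step, let $\dim X\leq k$ and let $X'$ be the $(k-1)$-skeleton. The cofiber of $M_j(X')\to M_j(X)$ is a wedge of spectra $\Sigma^kM_j(G/F)$ with $F$ finite, so $M_{k+1}\to M_k$ induces the null map on these cofibers. Therefore $M_{k+1}(X)\to M_k(X)$ factors through $M_k(X')$, and the claim for $X'$ implies the claim for $X$.

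For $k>\dim\EG$ we conclude that the composite $O_k\xrightarrow{\simeq}O_0\to M_0(\EG)$ is null. Thus $M_0(\EG)\to M_0(pt)$ has a left inverse.
\end{proof}

\section{Fibering over the integers}\label{sec:fibering}
Fix a group $G$ and an additive $G$-category $\mcA$. For $G$-sets $Y$ and $Z$, the category $\mcA^Y*_GZ$ of \cite[Definition 2.1]{BR} has the following description. An object is a family $(A_{y,z})_{y\in Y,z\in Z}$ in $\mcA$ that vanishes for $z$ outside a finite set. A morphism $A\to B$ is a family
\[\phi_{g,y,z}\colon A_{y,z}\to g^*B_{gy,gz}\]
that vanishes for $(g,z)$ outside a finite subset of $G\times Z$. Composition is given by $(\psi\phi)_{g,y,z}=\sum_{g=kh}h^*(\psi_{k,hy,hz})\phi_{h,y,z}$, and the involution, if present, is the conjugate transpose.

By a \emph{groupoid} we will mean a subgroupoid $H$ of the transport groupoid $G\ltimes Y$ of some $G$-set $Y$ with finite stabilizers. The arrow $(g,y)\colon y\to gy$ has \emph{label} $g$. Let
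\[\mcA(H,Z)\subseteq\mcA^Y*_GZ\]
be the additive subcategory defined by requiring $A_{y,z}=0$ unless $y\in\ob H$, and $\phi_{g,y,z}=0$ unless $(g,y)$ is an arrow of $H$. It is functorial in $Z$ and closed under the involution.

\begin{defi}
A groupoid $H$ is \emph{good} if the functor $E(\mcA(H,-))$ is good. A subset $W\subseteq G$ is \emph{good} if every groupoid with all labels in $W$ is good.
\end{defi}

To prove Theorem~\ref{thm:iso} we will show that $G$ is a good subset of itself. For a finite symmetric set $S\subseteq G$, let $H\langle S\rangle$ be the subgroupoid of $H$ with the same objects that is generated by the arrows with label in $S$.

\begin{lemma}\label{lem:union}
If $H\langle S\rangle$ is good for every finite symmetric $S\subseteq G$, then $H$ is good.
\end{lemma}
\begin{proof}
A morphism involves only finitely many labels. So $\mcA(H,Z)$ is the directed union of the categories $\mcA(H\langle S\rangle,Z)$.
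\end{proof}

\begin{lemma}\label{lem:finite}
If $T\subseteq G$ is finite and $N\leq G$ is locally finite, then $TN$ is good.
\end{lemma}
\begin{proof}
We may assume $1\in T$. First let $H$ have labels in $T$. Choose a base point in each component of $H$, and for each object $x$ an arrow from a base point to $x$, with label $t_x$. Every object of $\mcA(H,Z)$ is a finite sum of objects $A$ that are supported on one of the sets $\{x\mid t_x=t\}$. The arrows labeled $t$ identify such an $A$ with the object $(t^*A_{ty,tz})_{y,z}$, which is supported on base points.

We may therefore assume that $H$ is a disjoint union of groups. These are subgroups of $G$ contained in $T$, so only finitely many occur. As $E$ preserves finite products, we may assume that they all equal one finite group $F$. Then $\mcA(H,Z)\simeq\mcA^{\ob H}*_FZ$, and the associated homology theory is an $F$-homology theory applied to the underlying $F$-space. Since $\EG$ is $F$-equivariantly contractible, $H$ is good. Thus all finite sets are good.

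Now let $H$ have labels in $TN$, and consider a composite of arrows of $H$ with labels $s_1,\dots,s_m\in S$. Write $s_j\cdots s_1=t_jn_j$ with $t_j\in T$, $n_j\in N$ and $t_0=n_0=1$. Then $n_jn_{j-1}^{-1}=t_j^{-1}s_jt_{j-1}$ lies in the finite group $N_0$ generated by $N\cap T^{-1}ST$. So $H\langle S\rangle$ has labels in the finite set $TN_0$, and Lemma~\ref{lem:union} applies.
\end{proof}

Let $\Phi$ be an automorphism of an additive category $\mcD$. The twisted Laurent category $\mcD_\Phi[t,t^{-1}]$ has the same objects as $\mcD$, and its morphisms $A\to B$ are finite sums $\sum_m\phi_mt^m$ with $\phi_m\colon\Phi^mA\to B$. The assembly map of the infinite cyclic group is a natural map
\begin{equation}\label{eq:torus}
E(\mcD)_{h\bbZ}\to E(\mcD_\Phi[t,t^{-1}]),
\end{equation}
whose source is the mapping torus of $E(\Phi)$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:laurent}
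Suppose that for every $k\geq2$ the category $\mcD$ decomposes as a product of full subcategories $\mcD_i$, $i\in\bbZ/k$, with $\Phi(\mcD_i)=\mcD_{i+1}$. Then \eqref{eq:torus} is a weak equivalence.
\end{lemma}

For $H\subseteq G\ltimes Y$ let $H\times\bbZ\subseteq G\ltimes(Y\times\bbZ)$ be the disjoint union of copies of $H$ indexed by $\bbZ$. Here $G$ acts trivially on $\bbZ$.

\begin{prop}\label{prop:fibering}
Let $f\colon\ob H\to\bbZ$ be a function such that $|f(gx)-f(x)|$ is bounded in terms of $g$ for all arrows $(g,x)$ of $H$. Let $H_k$ be the full subgroupoid of $H\times\bbZ$ on the pairs $(x,j)$ with $|f(x)-j|\leq k$. If every $H_k$ is good, then $H$ is good.
\end{prop}
\begin{proof}
Put $\mcD(Z)=\bigcup_k\mcA(H_k,Z)$. Then $E(\mcD(-))$ is good. The translation $j\mapsto j+1$ defines an automorphism $\Phi$ of $\mcD(Z)$, natural in $Z$. Morphisms of $\mcD(Z)$ preserve $j$, so sorting the components by the class of $j$ modulo a given integer yields the decompositions required in Lemma~\ref{lem:laurent}. Hence $E(\mcD(-)_\Phi[t,t^{-1}])$ is good. It remains to identify $\mcD(Z)_\Phi[t,t^{-1}]$ with $\mcA(H,Z)$.

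Every object of $\mcD(Z)$ is a finite sum of translates of objects supported on the graph $\{j=f(x)\}$. Translates become isomorphic in the Laurent category, so this category is equivalent to its full subcategory on the objects supported on the graph. Forgetting $j$, we view these as the objects of $\mcA(H,Z)$. For two such objects, a morphism $\Phi^mA\to B$ in $\mcD(Z)$ is the same as a morphism $A\to B$ in $\mcA(H,Z)$ supported on the arrows with $f(gx)-f(x)=m$. By the assumption on $f$, each morphism of $\mcA(H,Z)$ is uniquely a finite sum of morphisms of this kind. Thus $\sum\phi_mt^m\mapsto\sum\phi_m$ is an equivalence. Both equivalences are natural in $Z$ and respect involutions.
\end{proof}

\section{Linear groups over normed fields}\label{sec:fields}
In this section $K$ is either a field with a \emph{discrete norm}, meaning a non-archimedean absolute value with discrete and possibly trivial value group, or $\bbQ$ with its usual absolute value. In the first case $\|g\|$ is the largest absolute value of an entry of the matrix $g$. In the second case it is the Euclidean operator norm. Put
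\[\ell(g)=\log\max\{\|g\|,\|g^{-1}\|\},\qquad d(g,h)=\ell(gh^{-1}).\]
Then $d$ is a right-invariant pseudometric on $GL_n(K)$.

An \emph{$r$-chain} in a pseudometric space $P$ is a sequence $p_0,\dots,p_m$ with $d(p_{j-1},p_j)\leq r$ for all $j$. We give $\bbR^q$ the maximum norm.

\begin{defi}
Let $\beta$ be a real function on the positive integers. A $1$-Lipschitz map $f\colon P\to\bbR^q$ is \emph{$\beta$-light} if for each integer $r\geq1$, every $r$-chain with $|f(p_j)-f(p_0)|\leq r$ for all $j$ satisfies $d(p_0,p_m)\leq\beta(r)$.
\end{defi}

Recall that $P$ has asymptotic dimension less than $q$ if for every $r$ it can be covered by $q$ sets, in each of which the $r$-chains have uniformly bounded diameter. A sharper relation between asymptotic dimension and light maps than the following one is due to Hume and Patil \cite{HP}.

\begin{lemma}\label{lem:asdim}
If $P$ has asymptotic dimension less than $q$, then there is a $\beta$-light map $P\to\bbR^q$ for some $\beta$.
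\end{lemma}
\begin{proof}
Put $b_0=1$. For $k\geq1$ put $r_k=8^kb_{k-1}$, choose a cover $U_{k,1},\dots,U_{k,q}$ in whose members all $3r_k$-chains have diameter at most some $D_k$, and put $b_k=D_k+2r_k$. The function
\[\psi_{k,i}(p)=4^k\max\{0,\,1-d(p,U_{k,i})/r_k\}\]
has values in $[0,4^k]$ and Lipschitz constant $2^{-k}/b_{k-1}$. For a base point $o$, the sums $f_i=\sum_{k\geq1}(\psi_{k,i}-\psi_{k,i}(o))$ therefore define a $1$-Lipschitz map $f\colon P\to\bbR^q$.

Let $p_0,\dots,p_m$ be a $k$-chain with $|f(p_j)-f(p_0)|\leq k$, and choose $i$ with $p_0\in U_{k,i}$. Suppose that $\psi_{k,i}$ is positive at $p_0,\dots,p_{j-1}$. Moving $p_1,\dots,p_{j-1}$ by less than $r_k$ gives a $3r_k$-chain in $U_{k,i}$, so $d(p_0,p_j)\leq b_k$. If $\psi_{k,i}(p_j)$ were zero, we would obtain
\[f_i(p_0)-f_i(p_j)\geq4^k-\sum_{1\leq l<k}4^l-\sum_{l>k}2^{-l}>k.\]
By induction $\psi_{k,i}$ is positive on the whole chain, and $d(p_0,p_m)\leq b_k$.
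\end{proof}

Light maps from buildings to apartments are well known, see \cite{DS,Dav}. We need them to be invariant under a finite group, with bounds independent of that group.

\begin{prop}\label{prop:light}
There are $q$ and $\beta$ such that for every finite subgroup $F\leq GL_n(K)$ there is a $\beta$-light map $f_F\colon GL_n(K)\to\bbR^q$ with $f_F(gh)=f_F(g)$ for all $h\in F$.
\end{prop}
\begin{proof}
\emph{Discrete norms.} The ring $\mathcal O=\{x\in K\mid|x|\leq1\}$ is a principal ideal domain, and $\ell$ vanishes on $GL_n(\mathcal O)$. The group $F$ preserves the lattice $\sum_{h\in F}h\mathcal O^n$, which equals $b\mathcal O^n$ for some $b\in GL_n(K)$. So $b^{-1}Fb\leq GL_n(\mathcal O)$. Since $g\mapsto gb$ is an isometry, it suffices to find one light map $f$ that is right invariant under $GL_n(\mathcal O)$, and to put $f_F(g)=f(gb)$.

Let $\sigma_k(g)=\log\|\Lambda^kg\|$, the logarithm of the largest absolute value of a $k\times k$ minor, with $\sigma_0=0$. This function is $k$-Lipschitz and invariant under $GL_n(\mathcal O)$ on both sides. Put $f=\frac1n(\sigma_1,\dots,\sigma_n)$.

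Let $g_0,\dots,g_m$ be an $r$-chain with $|f(g_j)-f(g_0)|\leq r$. By the elementary divisor theorem, $g_j=u_ja_jv_j$ with $u_j,v_j\in GL_n(\mathcal O)$ and $a_j$ diagonal with entries of non-increasing absolute value. The $k$-th entry of $a_j$ has absolute value $\exp(\sigma_k(g_j)-\sigma_{k-1}(g_j))$. Writing $a=a_0=\operatorname{diag}(\alpha_1,\dots,\alpha_n)$, we get
\[d(g_j,av_j)=\ell(a_ja^{-1})\leq2nr.\]
Put $c=(4n+1)r$ and $w_j=v_jv_{j-1}^{-1}\in GL_n(\mathcal O)$. Then $\ell(aw_ja^{-1})=d(av_j,av_{j-1})\leq c$, and so
\[|(w_j^{\pm1})_{ik}|\leq\min\{1,\ e^c|\alpha_k/\alpha_i|\}.\]
The $(i,k)$ entry of $w_m\cdots w_1$ is a sum of products indexed by walks from $i$ to $k$ in $\{1,\dots,n\}$. By the first bound, erasing the loops from a walk does not decrease the absolute value of its product. At most $n-1$ steps remain, and for these the second bound telescopes. By the ultrametric inequality, the entry has absolute value at most $e^{(n-1)c}|\alpha_k/\alpha_i|$. The same holds for the inverse matrix. Thus $d(av_m,av_0)\leq(n-1)c$ and $d(g_m,g_0)\leq nc$.

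\emph{The field $\bbQ$.} Here $\ell(g)$ is the maximum of $|\log\lambda|$ over the singular values $\lambda$ of $g$. So $d$ is bi-Lipschitz equivalent to the pullback of the Riemannian distance on $O(n)\backslash GL_n(\bbR)$. This symmetric space has finite asymptotic dimension, see \cite[Section 3]{CG} or \cite{Ji}. Lemma~\ref{lem:asdim} gives a $\beta$-light map $f\colon GL_n(\bbQ)\to\bbR^q$.

By Minkowski's theorem, $|F|\leq\mu:=|GL_n(\bbZ/3)|$. For each $i$, list the numbers $f_i(gh)$, $h\in F$, in non-decreasing order. Padded with zeros, these lists define a right $F$-invariant $1$-Lipschitz map $f_F\colon GL_n(\bbQ)\to\bbR^{q\mu}$.

Along an $r$-chain with $|f_F(g_j)-f_F(g_0)|\leq r$, the value $f_i(g_j)$ moves in steps of size at most $r$ and stays within $r$ of the set $\{f_i(g_0h)\mid h\in F\}$. The interval between $f_i(g_0)$ and $f_i(g_j)$ is therefore covered by $\mu$ intervals of length $3r$. Hence $|f(g_j)-f(g_0)|\leq3\mu r$ for all $j$, and $d(g_0,g_m)\leq\beta(3\mu r)$.
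\end{proof}

\begin{thm}\label{thm:bound}
Let $\Gamma\leq G$, let $\theta\colon\Gamma\to GL_n(K)$ be a homomorphism, and let $W\subseteq\Gamma$. If every subset of $W$ on which $\ell\circ\theta$ is bounded is good, then $W$ is good.
\end{thm}
\begin{proof}
Let $H\subseteq G\ltimes Y$ have labels in $W$. Choose a point $y$ in each $\Gamma$-orbit of $Y$, and let $f_y$ be the map of Proposition~\ref{prop:light} for the finite group $\theta(\Gamma_y)$. Taking integer parts in each coordinate, define
\[f\colon Y\to\bbZ^q,\qquad f(\gamma y)=\lfloor f_y(\theta(\gamma))\rfloor.\]
Then $|f(gx)-f(x)|\leq\ell(\theta(g))+1$ for $g\in\Gamma$ and $x\in Y$.

Apply Proposition~\ref{prop:fibering} to the coordinates of $f$ in turn, and then Lemma~\ref{lem:union}. It remains to show that $H'\langle S\rangle$ is good, where $S$ is finite and symmetric, and $H'$ is the full subgroupoid of $H\times\bbZ^q$ given by inequalities $|f_i(x)-j_i|\leq k_i$ for $1\leq i\leq q$. Choose an integer $r\geq2\max_ik_i+1$ that also bounds $\ell\circ\theta$ on $S\cap\Gamma$.

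An arrow of $H'\langle S\rangle$ with source $(\gamma y,j)$ is a composite of arrows of $H'$ with labels $s_1,\dots,s_m\in S\cap\Gamma$. The points $p_l=\theta(s_l\cdots s_1\gamma)$ form an $r$-chain. Since $j$ stays fixed, $f_y$ varies by at most $r$ along it. Hence
\[\ell(\theta(s_m\cdots s_1))=d(p_m,p_0)\leq\beta(r).\]
So the labels of $H'\langle S\rangle$ form a subset of $W$ on which $\ell\circ\theta$ is bounded.
\end{proof}

\section{Linear groups over commutative rings}\label{sec:rings}
We begin with a standard reduction to fields; compare \cite[Chapter 13]{Weh}.

\begin{lemma}\label{lem:rings}
Let $\Gamma\leq GL_n(R)$ be finitely generated, with $R$ commutative and unital. There are finitely many homomorphisms $\theta_i\colon\Gamma\to GL_{n_i}(C_i[1/s_i])$ whose common kernel $N$ is locally finite. Here $C_i$ is a polynomial ring in finitely many variables over $\bbZ$ or some $\bbF_p$, and $0\neq s_i\in C_i$.
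\end{lemma}
\begin{proof}
We may replace $R$ by a finitely generated subring. A primary decomposition of the zero ideal, followed by localization, embeds $R$ in a finite product of local Artinian rings with finitely generated residue fields. Let $B$ be one of them and let $p\geq0$ be its residue characteristic. If $p>0$, the groups $1+p^jM_n(B)$ give a finite filtration of the kernel of $GL_n(B)\to GL_n(B/pB)$ with elementary abelian quotients. So this kernel is locally finite. For $p=0$ it is trivial.

The local ring $B/pB$ contains a prime field. Lift a transcendence basis of its residue field to $B/pB$. Every non-zero polynomial in the lifts over the prime field is a unit, so they generate a rational function field $K\subseteq B/pB$. Since $B/pB$ has finite length and its residue field is finite over $K$, it is finite-dimensional over $K$. Thus $GL_n(B/pB)$ embeds in some $GL_{n'}(K)$. For $s_i$ take a common denominator of the entries of the images of a finite symmetric generating set of $\Gamma$.
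\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Since $\mcA(G\ltimes Y,Z)=\mcA^Y*_GZ$, it suffices to show that the set $G$ is good. By Lemma~\ref{lem:union} we only need to show that each finitely generated subgroup $\Gamma\leq G$ is a good subset. Choose $\theta_i$, $C_i$, $s_i$ and $N$ as in Lemma~\ref{lem:rings}.

On the fraction field of $C_i$, consider the discrete norm $|P/Q|=e^{\deg P-\deg Q}$, where $\deg$ is the total degree, and the $\pi$-adic norms for the finitely many prime factors $\pi$ of $s_i$ in $C_i$. Applying Theorem~\ref{thm:bound} once for each $i$ and each of these norms, we reduce to a subset $W\subseteq\Gamma$ on which all the resulting lengths are bounded. There is then an integer $b$ such that every entry of every matrix in $\theta_i(W)$ has the form
\[P/s_i^b\qquad\text{with } P\in C_i,\quad\deg P\leq b+b\deg s_i.\]
If $C_i$ has positive characteristic, it follows that $\theta_i(W)$ is finite.

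If $C_i=\bbZ[x_1,\dots,x_m]$, the points $a\in\bbZ^m$ with $s_i(a)\neq0$ are Zariski dense. So finitely many of them suffice to distinguish all polynomials satisfying the degree bound. Evaluation at each of these points gives a homomorphism $\Gamma\to GL_{n_i}(\bbQ)$. Applying Theorem~\ref{thm:bound} to these homomorphisms, we reduce to a subset $W'\subseteq W$ on which the integers $P(a)$ are bounded. This leaves finitely many possibilities for $P$.

Now every $\theta_i(W')$ is finite. Hence $W'\subseteq TN$ for a finite set $T$, and $W'$ is good by Lemma~\ref{lem:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:iso} verifies the hypothesis of Proposition~\ref{prop:descent}, both for $E=\bbK$ and for $E=\bbL$.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
Here we derive Lemma~\ref{lem:laurent} from the classical theorems on Laurent extensions. In $L$-theory no decomposition of $\mcD$ is needed.

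\begin{thm}[{Wang sequence; \cite{Ran}, \cite[Theorem 13.60]{Lue}}]\label{thm:wang}
For $E=\bbL$, the map \eqref{eq:torus} is a weak equivalence for every additive category with involution $\mcD$ and every automorphism $\Phi$ respecting the involution.
\end{thm}

The statement for categories follows from the one for rings. The ring $\Lambda=\bbZ\oplus\bigoplus_{A,B}\mcD(A,B)$, obtained by adjoining a unit, inherits the involution and the automorphism. The decompositions $\Lambda=e\Lambda\oplus(1-e)\Lambda$, with $e$ a self-adjoint finite sum of distinct identity morphisms, give a Karoubi filtration. By \cite[Section 4]{CP}, $\bbL(\mcD)$ is therefore the homotopy fiber of $\bbL(\Lambda)\to\bbL(\bbZ)$, and the same holds after adjoining $t^{\pm1}$.

For $K$-theory, let $N\bbK(\mcD,\Phi)$ be the homotopy fiber of the map $\bbK(\mcD_\Phi[t])\to\bbK(\mcD)$ given by $t\mapsto0$. Let $\Nil=\Nil(\mcD,\Phi)$ be the category of pairs $(A,\nu\colon\Phi A\to A)$ for which some iterate $\nu^k\colon\Phi^kA\to A$ is zero. A sequence in $\Nil$ is exact if it is split exact in $\mcD$.

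\begin{thm}[{Twisted Bass--Heller--Swan theorem; \cite[Theorems 0.1 and 0.4]{LS}}]\label{thm:bhs}
For $E=\bbK$, the map \eqref{eq:torus} is naturally split injective with cofiber $N\bbK(\mcD,\Phi)\vee N\bbK(\mcD,\Phi^{-1})$. If $\mcD$ is idempotent complete and $m\geq0$, then $\pi_{m+1}N\bbK(\mcD,\Phi)$ is the cokernel of the map $\zeta\colon K_m(\mcD)\to K_m(\Nil)$ induced by $A\mapsto(A,0)$.
\end{thm}

The following argument is a form of Farrell's observation \cite{Far} that a Nil class is killed by the transfer to $k\bbZ$ for large $k$.

\begin{proof}[Proof of Lemma~\ref{lem:laurent}]
By Theorem~\ref{thm:wang} we may take $E=\bbK$. The hypothesis on $(\mcD,\Phi)$ passes to $\Phi^{-1}$, to the idempotent completion, and to the untwisted Laurent category $\mcD[u,u^{-1}]$. Idempotent completion does not change $N\bbK$. By the untwisted case of Theorem~\ref{thm:bhs}, $\pi_mN\bbK(\mcD,\Phi)$ is a retract of $\pi_{m+1}N\bbK(\mcD[u,u^{-1}],\Phi)$. It therefore suffices to show that $\zeta$ is onto for $m\geq0$.

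The category $\Nil$ is the directed union of the full subcategories $\Nil_k$, $k\geq2$, defined by $\nu^k=0$. These are closed under sums and under admissible subobjects and quotients, so they inherit exact structures. For $(A,\nu)$ in $\Nil_k$ write $A=A_0\oplus\dots\oplus A_{k-1}$ with $A_i\in\mcD_i$. Then $\nu$ maps $\Phi A_i$ to $A_{i+1}$, with indices modulo $k$. Put
\[Q=\Phi A_{k-1}\oplus\dots\oplus\Phi^{k-1}A_{k-1},\qquad P=A_0\oplus\dots\oplus A_{k-1}\oplus Q.\]
We make $P$ and $Q$ into objects of $\Nil$ by mapping $\Phi$ of each summand to the next summand. We use $\nu$ for $A_0,\dots,A_{k-2}$, zero for the last summand, and the identity otherwise. With $\lambda=(\nu,\nu^2,\dots,\nu^{k-1})\colon Q\to A$, consider
\[0\to Q\xrightarrow{(-\lambda,\,1)}P=A\oplus Q\xrightarrow{(1,\,\lambda)}A\to0.\]
Both maps respect the structure maps, because $\nu^k=0$ and $\lambda$ lands in $A_0\oplus\dots\oplus A_{k-2}$. So this is an exact sequence of exact functors $\Nil_k\to\Nil$.

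Final segments of the lists of summands give natural filtrations of $P$ and $Q$, with subquotients of the form $(B,0)$. By Quillen's additivity theorem, the image of $K_m(\Nil_k)\to K_m(\Nil)$ lies in the image of $\zeta$. Taking the union over $k$ shows that $\zeta$ is onto.
\end{proof}

\end{document}
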